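\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assumption}{Standing Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jy}{\langle y\rangle}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{A Sharp Maximum Principle for Quasi-linear Reflected Backward SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
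\maketitle

\begin{abstract}
We prove a pointwise Gaussian potential estimate for weak solutions of quasi-linear reflected backward stochastic partial differential equations with measurable coefficients on an arbitrary open set. It yields a maximum principle that dispenses with the auxiliary hypotheses of Fu, Horst and Qiu and reaches the critical exponents. We then determine exactly which conditional Orlicz norms and mixed Lebesgue norms of the data control the supremum of the solution. The answer differs from the deterministic one. For a source in the conditional class $L^{(n+2)/2}\log^\alpha L$ the maximum principle holds if and only if $\alpha>(n+2)/2$, whereas $\alpha>n/2$ suffices for deterministic sources.
\end{abstract}

\section{Introduction}

Fix a complete probability space $(\Omega,\mathcal F,\mathbb P)$ with an $m$-dimensional Brownian motion $W$ and its augmented filtration $(\mathcal F_t)_{t\ge0}$. Given $T>0$ and an open set $\cO\subset\R^n$, put $Q=[0,T]\times\cO$. We ask which data give bounded weak solutions $(u,v,\mu)$ of the reflected backward stochastic partial differential equation (RBSPDE)
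\begin{equation}\label{eq}
\left\{\begin{aligned}
-du&=\big[\partial_j(a^{ij}\partial_iu+\sigma^{jr}v^r)+f(t,x,u,\nabla u,v)+\nabla\cdot g(t,x,u,\nabla u,v)\big]\,dt\\
&\qquad+\mu(dt,x)-v^r\,dW^r_t\qquad\text{in }Q,\\
u(T)&=G,\qquad u\ge\xi,\qquad \int_Q(u-\xi)\,d\mu=0.
\end{aligned}\right.
\end{equation}
Repeated indices are summed, and $\xi$ is the obstacle. The equation without reflection (BSPDE) is included as the case $\xi\equiv-\infty$, $\mu=0$.

BSPDEs are the adjoint equations of partially observed control problems \cite{Ben} and the dynamic programming equations of control problems with random coefficients \cite{Peng}. Reflection appears when the controller may also stop. Well-posedness of \eqref{eq} is due to Qiu and Wei \cite{QW}, who built on Pierre's parabolic potential theory \cite{P80,P83}.

For deterministic quasi-linear equations the maximum principle goes back to Aronson and Serrin \cite{AS}. Moment bounds for the supremum of solutions to forward SPDEs, without and with an obstacle, are given in \cite{DMS,DMZ}. Qiu and Tang \cite{QT} treated BSPDEs on bounded domains. They measured the data in the conditional norms
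\[
\|\phi\|_{0,p}=\Big(\sup_{\tau\le T}\esssup_\omega E\Big[\int_\tau^T\!\!\int_\cO|\phi|^p\,dx\,ds\,\Big|\,\mathcal F_\tau\Big]\Big)^{1/p}.
\]
The closest earlier result is that of Fu, Horst and Qiu \cite[Theorem 4.1]{FHQ}, who allowed reflection and unbounded domains. Let $f_0,g_0$ be the values of $f,g$ at $(u,\nabla u,v)=0$. For $p>\max\{n+2,2+4/n\}$ they proved
\begin{equation}\label{old}
\esssup u^+\le C\Big(\esssup_{\Omega\times\partial_pQ}u^++\esssup_{\Omega\times\partial_pQ}\hat\xi^++(A_p+B_2)(f_0^+,g_0)+(A_p+B_2)(\hat f^+,\hat g)\Big).
\end{equation}
Here $\partial_pQ$ is the parabolic boundary, $A_p(\phi,\psi)=\|\phi\|_{0,\frac{p(n+2)}{p+n+2}}+\|\psi\|_{0,p}$ and $B_2(\phi,\psi)=\|\phi\|_{0,2}+\|\psi\|_{0,2}$. The obstacle has to lie below a solution $\hat\xi$ of a linear BSPDE with data $\hat f,\hat g$. In addition, $X\mapsto g(\cdot,X,0,0)$ has to be Lipschitz in the norms $\|\cdot\|_{0,p}$ and $\|\cdot\|_{0,2}$. On $\R^n$ this excludes even $g=bu$ with a constant vector $b\neq0$. The version in \cite[Appendix B]{EQW} keeps a hypothesis of this kind. Recently Li, Tang and Ye \cite{LTY} used conditional norms localized to parabolic scales to prove Schauder estimates uniform in $\omega$, for H\"older coefficients and data. For measurable coefficients we know of no improvement of \eqref{old}.

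Our first result, Theorem \ref{main}, bounds $u(t,x)$ by a conditional heat potential of the data. For deterministic linear equations with $g=0$ it is Aronson's Gaussian upper bound \cite{Ar}. It needs neither the majorant $\hat\xi$ nor the Lipschitz condition in norm. It removes $B_2$ from \eqref{old}, and it allows the remaining norms to be taken over unit cubes. Our constants, unlike those of \cite{FHQ}, depend on the upper bound for the leading coefficients. Remark \ref{Lambda} shows that this cannot be avoided in the present generality.

Our second result, Theorem \ref{sharp}, is an integral test that is necessary and sufficient for a conditional Orlicz or mixed norm of the data to control $\esssup u^+$. For example, the exact ranges in two standard scales are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
datum & conditional norm & the maximum principle holds iff\\ \hline
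$f_0$ & $L^q_tL^p_x$, $\ 1\le p,q\le\infty$ & $n/p+2/q<2$\\
$g_0$ & $L^q_tL^p_x$, $\ 2\le p,q\le\infty$ & $n/p+2/q<1$\\
$f_0$ & $L^{(n+2)/2}\log^\alpha L$ & $\alpha>(n+2)/2$\\
$g_0$ & $L^{n+2}\log^\alpha L$ & $\alpha>n+2$
\end{tabular}
\end{center}
In each of the last two rows, deterministic data need one power of the logarithm less. The loss occurs already for one fixed linear equation with deterministic coefficients.

The proof of the upper bound combines Aronson's Gaussian weights with two ideas from the method of Kilpel\"ainen and Mal\'y \cite{KM}: a bounded test function, and levels whose increments are set by the data at each scale. Deterministic parabolic potential estimates can be found in \cite{DM,LSS}. We let the level move continuously in time, so that a single application of It\^o's formula replaces the iteration. The lower bound uses the classical duality with the Zakai equation. The source is switched on at the record times of a random walk that drifts down under $\mathbb P$ and up under the law of the observation.

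Section 2 fixes the setting and Section 3 gives the energy estimates. Section 4 contains the two theorems. The appendix proves a weighted interpolation inequality and the It\^o inequality that we use.

\section{Preliminaries and standing assumptions}

We write $E_t=E[\,\cdot\,|\mathcal F_t]$ and $\jy=(1+|y|^2)^{1/2}$. The scalar product and norm of $L^2(\cO)$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. Let $\cL^2$ be the space of predictable fields in $L^2(\Omega\times Q)$. Let $\cH$ consist of the $u\in\cL^2$ that have continuous paths in $L^2(\cO)$ and satisfy $\nabla u\in\cL^2$ and $E\sup_t\|u(t)\|^2<\infty$. The subspace $\cH_0$ is defined by $u(t)\in H^1_0(\cO)$ for a.e.\ $(\omega,t)$.

\begin{assumption}
The coefficients are predictable in $(\omega,t)$, jointly with Borel measurability in the other variables, and satisfy the following conditions.
\begin{itemize}
\item[$(\mathcal A_1)$] For all $(X_i,Y_i,Z_i)\in\R\times\R^n\times\R^m$,
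\begin{align*}
|f(\cdot,X_1,Y_1,Z_1)-f(\cdot,X_2,Y_2,Z_2)|&\le L(|X_1-X_2|+|Y_1-Y_2|+|Z_1-Z_2|),\\
|g(\cdot,X_1,Y_1,Z_1)-g(\cdot,X_2,Y_2,Z_2)|&\le L|X_1-X_2|+\tfrac\kappa2|Y_1-Y_2|+\sqrt\beta\,|Z_1-Z_2|.
\end{align*}
\item[$(\mathcal A_2)$] $|a|+|\sigma|\le\Lambda$ and $(2a^{ij}-\varrho\sigma^{ir}\sigma^{jr})y^iy^j\ge\lambda|y|^2$ for $y\in\R^n$, where $\varrho>1$ and $\lambda-\kappa-\frac{\varrho}{\varrho-1}\beta>0$.
\item[$(\mathcal A_3)$] $f_0,g_0\in\cL^2$ and $G\in L^2(\Omega,\mathcal F_T;L^2(\cO))$. The obstacle is a.s.\ quasi-continuous, or $\xi\equiv-\infty$.
\end{itemize}
\end{assumption}

The first two conditions are those of \cite{FHQ,QW}. The third serves only to make sense of the equation, and its norms never enter our bounds. Unless stated otherwise, constants depend only on $n,\lambda,\Lambda,\varrho,\kappa,\beta,L,T$. For $M\ge0$ we put $f_M=f(\cdot,M,0,0)$ and $g_M=g(\cdot,M,0,0)$. The facts we need about quasi-continuity and stochastic regular measures are listed in Appendix \ref{appB}.

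\begin{definition}
A \emph{weak solution} of \eqref{eq} consists of $(u,v)\in\cH\times\cL^2$ and a stochastic regular measure $\mu$ with two properties. First, for each $\varphi\in C_c^\infty(\cO)$, a.s.\ for all $t$,
\begin{equation}\label{weak}
\langle u(t),\varphi\rangle=\langle G,\varphi\rangle+\int_t^T\!\big(\langle F,\varphi\rangle-\langle H,\nabla\varphi\rangle\big)ds+\int_{[t,T)\times\cO}\!\varphi\,d\mu-\int_t^T\!\langle v^r,\varphi\rangle\,dW^r_s,
\end{equation}
where $F=f(\cdot,u,\nabla u,v)$ and $H^j=a^{ij}\partial_iu+\sigma^{jr}v^r+g^j(\cdot,u,\nabla u,v)$. Second, $u\geq\xi$ a.e., and $u$ has a quasi-continuous version $\tilde u$ with $\int_Q(\tilde u-\xi)\,d\mu=0$ a.s. If $\xi\equiv-\infty$, the second property just means $\mu=0$.
\end{definition}

This class contains the solutions of \cite{FHQ} and \cite{QW}. For $M\ge0$ we say that $u\le M$ on $\partial\cO$ if $(u(t)-M)^+\in H_0^1(\cO)$ for a.e.\ $(\omega,t)$. In that case $(u-M)^+$ is extended by zero to $\R^n$. The number $\esssup_{\Omega\times\partial_pQ}u^+$ is the infimum of those $M\ge0$ for which $u\le M$ on $\partial\cO$ and $G\le M$.

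For a closed interval $I\subset[0,T]$ and a predictable field $\phi$, set
\[
[\phi]_I=\sup_{\tau\in I}\,\esssup_\omega\,E_\tau\int_{I\cap[\tau,T]}\int_\cO|\phi|\,dx\,ds .
\]
For $\eps\in(0,1]$, $t<T$ and $x\in\R^n$, let
\[
\Gamma^{t,x}(s,z)=(s-t)^{-n/2}\exp\Big(-\frac{\eps|z-x|^2}{s-t}\Big),\qquad I_j(t)=\big[t+2^{-j-1}(T-t),\,t+2^{-j}(T-t)\big].
\]

\begin{definition}
The \emph{conditional heat potential} of a pair of fields $(\phi,\psi)$ is
\[
\Pi(\phi,\psi)(t,x)=\sum_{j\ge0}\Big(\big[\Gamma^{t,x}\phi\big]_{I_j(t)}+\big[\Gamma^{t,x}|\psi|^2\big]_{I_j(t)}^{1/2}\Big),\qquad \Pi^*(\phi,\psi)=\sup_{t,x}\Pi(\phi,\psi)(t,x).
\]
\end{definition}

For deterministic $\phi\ge0$, $\Pi(\phi,0)(t,x)$ is the usual potential $\int_t^T\!\int_\cO\Gamma^{t,x}\phi$. The functional $\Pi^*$ is subadditive, positively homogeneous and monotone in $|\phi|$ and $|\psi|$. Moreover $\Pi^*(1,1)\le C(n,\eps,T)$.

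\section{Energy estimates for RBSPDE (\ref{eq})}

The following notion lets us treat $u$ and $-u$ together.

\begin{definition}\label{sub}
Let $M\ge0$. A pair $(u,v)\in\cH\times\cL^2$ is an \emph{$M$-subsolution} with data $(f,g,G)$ if $u\le M$ on $\partial\cO$ and, for some stochastic regular measure $\mu$, one of the following holds:
\begin{itemize}
\item[(a)] \eqref{weak} holds, and $u\le\bar u$ a.e.\ for some $\bar u$ that, almost surely, is quasi-continuous and satisfies $\bar u\le M$ $\mu$-a.e.;
\item[(b)] \eqref{weak} holds with $-\mu$ in place of $\mu$.
\end{itemize}
\end{definition}

A weak solution with $u\le M$ on $\partial\cO$ and $\xi\le M$ a.e.\ is an $M$-subsolution. Indeed, the Skorokhod condition and fact (P2) of Appendix \ref{appB} give $\tilde u=\xi\le M$ $\mu$-a.e. If instead $-u\le M$ on $\partial\cO$, then, whatever the obstacle, $(-u,-v)$ is an $M$-subsolution of type (b) with data
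\begin{equation}\label{flip}
-f(\cdot,-X,-Y,-Z),\qquad -g(\cdot,-X,-Y,-Z),\qquad -G .
\end{equation}

In the rest of this section $(u,v)$ is an $M$-subsolution and $U=u-M$. We call $\Theta$ \emph{admissible on $[t_1,T]$} if
\[
\Theta(t,x,r)=\int_M^\infty\vartheta(t,x,l)\,(r-l)^+\,dl,
\]
where $\vartheta\ge0$, and $\vartheta,\partial_t\vartheta,\nabla_x\vartheta$ are bounded and continuous on $[t_1,T]\times\R^n\times[M,\infty)$. We write $\Theta'=\partial_r\Theta$ and $\Theta''=\vartheta1_{\{r>M\}}$. Proposition \ref{ito} shows that for $t\in[t_1,T]$,
\begin{equation}\label{itoineq}
\int_\cO\Theta(t,x,u(t))\,dx\le E_t\Big[\int_\cO\Theta(T,x,G)\,dx+\int_t^T\!\!\int_\cO J\,dx\,ds\Big]\quad\text{a.s.},
\end{equation}
where, with all partial derivatives of $\Theta$ evaluated at $r=u$,
\[
J=-\partial_t\Theta+\Theta'F-\nabla_x\Theta'\cdot H-\Theta''\big(\nabla u\cdot H+\tfrac12|v|^2\big).
\]

\begin{lemma}\label{energy}
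There are constants $\nu,C>0$ such that, with the convention $0/0=0$,
\begin{equation}\label{J}
J\le-\partial_t\Theta-2\nu\,\Theta''|\nabla u|^2+C\,\frac{|\Theta'|^2+|\nabla_x\Theta'|^2}{\Theta''}+C\,\Theta''\big(U^2+|g_M|^2\big)+\Theta'f_M^+ .
\end{equation}
\end{lemma}

\begin{proof}
Both sides vanish where $U\le0$. Elsewhere put $P^2=|\nabla u|^2+|v|^2$ and $\bar g=|g_M|+U$. Choose $\varrho_1>\varrho/(\varrho-1)$ with $\lambda-\kappa-\varrho_1\beta>0$. By $(\mathcal A_1)$, $(\mathcal A_2)$ and Young's inequality,
\begin{equation}\label{coerc}
2\nabla u\cdot H+|v|^2\ge(\lambda-\kappa-\varrho_1\beta)|\nabla u|^2+\big(1-\varrho^{-1}-\varrho_1^{-1}\big)|v|^2-C\bar g|\nabla u| .
\end{equation}
Hence $\nabla u\cdot H+\frac12|v|^2\ge3\nu P^2-C\bar g^2$ for some $\nu>0$. Also $|H|\le C(P+\bar g)$ and $F\le f_M^++C(P+\bar g)$. Therefore
\[
J\le-\partial_t\Theta+\Theta'f_M^++C\big(\Theta'+|\nabla_x\Theta'|\big)(P+\bar g)-\Theta''\big(3\nu P^2-C\bar g^2\big),
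\]
and Young's inequality gives \eqref{J}.
\end{proof}

\begin{lemma}\label{L2}
There is $\eps_1\in(0,1]$ with the following property. Let $0<\eps\le\eps_1$, $0\le t_0<t\le T$, $x_0\in\R^n$ and $\pi(t,x)=\exp(-\eps|x-x_0|^2/(t-t_0))$. Then
\[
\int_\cO\pi(t)|U^+(t)|^2dx\le C\,E_t\Big[\int_\cO\pi(T)|(G-M)^+|^2dx+\int_t^T\!\!\int_\cO\pi\big(|f_M^+|^2+|g_M|^2\big)dx\,ds\Big].
\]
\end{lemma}

\begin{proof}
The function $\Theta=e^{At}\pi\,|(r-M)^+|^2$ is admissible on $[t_1,T]$ for every $t_1>t_0$. By \eqref{J},
\[
J\le e^{At}\pi\Big[\Big(C-A+(C\eps^2-\eps)\frac{|x-x_0|^2}{(t-t_0)^2}\Big)|U^+|^2+|f_M^+|^2+C|g_M|^2\Big]
\]
with some $C\ge1$. Take $A=C$ and $\eps_1=1/C$, and apply \eqref{itoineq}.
\end{proof}

\section{Maximum Principle for RBSPDE}

We first bound the solution by the potential of the data. We then identify the norms of the data for which a maximum principle holds.

\subsection{Pointwise and Global Bounds}

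\begin{theorem}\label{main}
Assume $(\mathcal A_1)$--$(\mathcal A_3)$. There are $\eps\in(0,1]$ and $C$, depending only on $n,\lambda,\Lambda,\varrho,\kappa,\beta,L,T$, such that every weak solution of \eqref{eq} has the following properties.
\begin{itemize}
\item[(1)] Let $M\ge0$, $u\le M$ on $\partial\cO$ and $\xi\le M$. Then for a.e.\ $(t,x)\in Q$, almost surely,
\begin{equation}\label{pointwise}
u(t,x)\le M+C\esssup_\omega\int_\cO\Gamma^{t,x}(T,z)\,(G(z)-M)^+dz+C\,\Pi(f_M^+,g_M)(t,x).
\end{equation}
\item[(2)] With $M_*=\max\{\esssup_{\Omega\times\partial_pQ}u^+,\ \esssup_{\Omega\times Q}\xi^+\}$,
\[
\esssup_{\Omega\times Q}u^+\le C\big(M_*+\Pi^*(f_0^+,g_0)\big).
\]
\item[(3)] If $f_M\le f_0$ and $g_M=g_0$ for all $M\ge0$, then
\[
\esssup_{\Omega\times Q}u^+\le M_*+C\,\Pi^*(f_0^+,g_0).
\]
\end{itemize}
The same assertions hold for $-u$ with the data \eqref{flip} and with every reference to $\xi$ deleted.
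\end{theorem}

\begin{proof}
Assertions (2) and (3) follow from (1) by letting $M\downarrow M_*$. For (2) we use $f_M^+\le f_0^++LM$, $|g_M|\le|g_0|+LM$ and $\Pi^*(1,1)\le C$. It thus suffices to prove \eqref{pointwise} for an arbitrary $M$-subsolution. In Steps 1--4 we assume that
\begin{equation}\label{bdd}
f_M^+\text{ and }(G-M)^+\text{ are bounded}.
\end{equation}
Step 5 removes this assumption.

Let $\delta=1/(n+2)$. Define $\Phi\in C^3(\R)$ by
\begin{equation}\label{Phi}
\Phi(w)=0\quad(w\le0),\qquad\Phi''(w)=w^2(1+w)^{-3-\delta}\quad(w\ge0).
\end{equation}
The functions $\Phi'$, $\Phi''$ and $(1+|w|)\Phi'''$ are bounded. For $w>0$ we have $\Phi\asymp\min\{w^4,w\}$ and $\Phi'\asymp\min\{w^3,1\}$. Together with convexity this gives
\begin{equation}\label{Phiprop}
\Phi\le w\Phi'\le C\Phi,\qquad w\Phi''\le C\Phi',\qquad\frac{|\Phi'|^2}{\Phi''}\le C(1+w)^\delta\Phi,\qquad w\le C(1+\Phi).
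\end{equation}

\emph{Step 1: a moving level.} The constants $\eps\in(0,1]$ and $K,B\ge1$ will be chosen below. Fix $(t_0,x_0)$ with $t_0<T$ at which the right side of \eqref{pointwise} is finite. Write
\[
s=t-t_0,\quad y=\frac{x-x_0}{\sqrt s},\quad s_j=2^{-j}(T-t_0),\quad I_j=I_j(t_0),\quad\Gamma=\Gamma^{t_0,x_0}=s^{-n/2}e^{-\eps|y|^2}.
\]
Let $(b_j)$ be any summable sequence of positive numbers such that
\begin{equation}\label{bj}
b_j\ge[\Gamma f_M^+]_{I_j}+[\Gamma|g_M|^2]_{I_j}^{1/2},\qquad b_0\ge\esssup_\omega\int_\cO\Gamma(T,x)(G-M)^+dx .
\end{equation}
For $0<s\le s_0$ define the deterministic functions
\[
h_0(s)=\sum_{j\ge0}b_j\frac s{s_j}e^{-s/s_j},\qquad k(s)=KB\int_s^{s_0}e^{2KB(\sqrt r-\sqrt s)}h_0(r)\frac{dr}r,\qquad h=B(h_0+\sqrt s\,k).
\]
Differentiation gives $sk'=-Kh$. Both $h_0(s)/s$ and $k(s)/\sqrt s$ are nonincreasing, so $h(s)/s$ is nonincreasing. Thus
\begin{equation}\label{hk}
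sk'=-Kh,\qquad sh'\le h,\qquad\frac kh\le\frac1{B\sqrt s},\qquad h\ge\frac{Bb_j}4\ \text{ on }[s_{j+1},s_j].
\end{equation}
Since $\int_0^\infty h_0(r)\,dr/r=\sum_jb_j$ and $h_0(0+)=0$, we also have
\begin{equation}\label{k0}
0\le k(s)\le k(0+)\le KBe^{2KB\sqrt T}\sum_jb_j,\qquad h(0+)=0 .
\end{equation}

For $\theta\in[0,1]$ put
\[
\eta=s^{-1-n/2}\jy^n,\qquad\gamma=\frac{e^{-2\eps|y|^2}}{h(s)},\qquad\Theta(t,x,r)=\eta\,\Phi\big(\gamma\,(\theta(r-M)-k(s))\big).
\]
Because of the Gaussian factor in $\gamma$ and the bounds on $\Phi''$ and $\Phi'''$, the function $\Theta$ is admissible on $[t_1,T]$ for each $t_1>t_0$. Let $w=\gamma(\theta U-k)^+$, extended by zero outside $\cO$. Then $w\in H^1(\R^n)$ for a.e.\ $(\omega,t)$. Define
\[
\cE_\theta(t)=s\int_\cO\Theta(t,x,u(t))\,dx=\int_{\R^n}\jy^n\Phi(w)\,dy .
\]
Our aim is to show that $\cE_1\le1$.

\emph{Step 2: the energy inequality.} We estimate the terms of \eqref{J}. All of them vanish where $w=0$. Below, $\Phi$ and its derivatives are evaluated at $w>0$, and $C$ does not depend on $\eps,K,B,\theta$. We have
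\[
|\partial_t\log\eta|\le\frac{n+1}s,\quad|\nabla_x\log\eta|\le\frac n{\sqrt s},\quad\partial_t\log\gamma\ge\frac{2\eps|y|^2-1}s,\quad|\nabla_x\log\gamma|=\frac{4\eps|y|}{\sqrt s}.
\]
By \eqref{Phiprop} and \eqref{hk},
\[
-\partial_t\Theta=-\partial_t\eta\,\Phi-\eta\Phi'\,\big(w\,\partial_t\log\gamma-\gamma k'\big)\le\frac\eta s\Big[C\Phi-2\eps|y|^2\Phi-Ke^{-2\eps|y|^2}\Phi'\Big].
\]
Next, $\Theta'=\eta\theta\gamma\Phi'$, $\Theta''=\eta\theta^2\gamma^2\Phi''$ and $\nabla_x\Theta'=\eta\theta\gamma\,[\Phi'\nabla_x\log(\eta\gamma)+w\Phi''\nabla_x\log\gamma]$. Using $s\le T$, we get
\[
\frac{|\Theta'|^2+|\nabla_x\Theta'|^2}{\Theta''}\le C\,\frac\eta s\,(1+\eps^2|y|^2)(1+w)^\delta\Phi .
\]
From $\theta\gamma\nabla u=s^{-1/2}\nabla_yw-w\nabla_x\log\gamma$ and $\theta\gamma U=w+\gamma k$ we obtain
\[
\Theta''|\nabla u|^2\ge\frac\eta s\Big[\tfrac12\Phi''|\nabla_yw|^2-C\eps^2|y|^2\Phi\Big],\qquad\Theta''U^2\le C\eta\Phi+C\eta\gamma^2k^2 .
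\]
Finally, $\eta\gamma\le C_\eps\Gamma/(sh)$ and $\eta\gamma^2\le C_\eps\Gamma/(sh^2)$. Inserting these bounds into \eqref{J} gives
\begin{equation}\label{J2}
\begin{split}
J\le{}&\frac\eta s\Big[C_1(1+\eps^2|y|^2)(1+w)^\delta\Phi-\nu\Phi''|\nabla_yw|^2-2\eps|y|^2\Phi-Ke^{-2\eps|y|^2}\Phi'\Big]\\
&+C_\eps\frac\Gamma s\Big[\frac{f_M^+}h+\frac{|g_M|^2}{h^2}+\frac1{B^2s}\Big].
\end{split}
\end{equation}
Here $C_1$ is independent of $\eps,K,B,\theta$, and $C_\eps$ is independent of $K,B,\theta$.

We now take $\eps_2$ and $K$ from Lemma \ref{interp}, applied with $C_1$ and $\nu$, and fix $\eps=\min\{\eps_1,\eps_2\}$. By that lemma, the first line of \eqref{J2} has a nonpositive integral in $x$ for a.e.\ $(\omega,t)$ at which $\cE_\theta(t)\le1$.

\emph{Step 3: continuity in $\theta$.} Fix $t_1\in(t_0,T)$ and put $e(\theta)=\sup_{t\in[t_1,T]}\esssup_\omega\cE_\theta(t)$. Suppose that $e(\theta)\le1$, and let $t\in I_i\cap[t_1,T]$. We apply \eqref{itoineq} and multiply by $s$. Since $\Phi(w)\le Cw$ and $h(s_0)\ge Bb_0/4$, the terminal term contributes at most $C/B$. We estimate the second line of \eqref{J2} on each $I_j$, $j\le i$, by \eqref{bj} and \eqref{hk}. This yields
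\[
\cE_\theta(t)\le\frac CB+C\sum_{j=0}^i\frac s{s_{j+1}}\Big(\frac4B+\frac{16}{B^2}\Big)+\frac{Cs}{B^2}\int_s^\infty\frac{dr}{r^2}\le\frac{C_2}B,
\]
because $\sum_{j\le i}s/s_{j+1}\le4$. The constant $C_2\ge1$ does not depend on $B$, and we choose $B=2C_2$. We have shown that
\begin{equation}\label{boot}
e(\theta)\le1\quad\Longrightarrow\quad e(\theta)\le\tfrac12 .
\end{equation}

Since $\Phi'$ is bounded, the Cauchy--Schwarz inequality gives, for $t\in[t_1,T]$,
\[
|\cE_\theta(t)-\cE_{\theta'}(t)|\le C|\theta-\theta'|\,s\int_\cO\eta\gamma\,U^+dx\le C'|\theta-\theta'|\Big(\int_\cO e^{-\eps|y|^2}|U^+(t)|^2dx\Big)^{1/2},
\]
where $C'$ may depend on $t_1-t_0$ and $(b_j)$. Finitely many $I_j$ cover $[t_1,T]$. So Lemma \ref{L2}, \eqref{bdd} and \eqref{bj} bound the last integral uniformly in $\omega$ and $t\in[t_1,T]$. Thus $e$ is finite and continuous on $[0,1]$, and $e(0)=0$. By \eqref{boot}, $e(1)\le1/2$. As $t_1$ was arbitrary, $\cE_1(t)\le1/2$ a.s.\ for every $t\in(t_0,T]$.

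\emph{Step 4: the value at $(t_0,x_0)$.} Take $\theta=1$. The last inequality in \eqref{Phiprop} gives $(U^+-k(0+))^+\le Ch\,(1+\Phi(w))$ for $|y|\le1$. Hence
\begin{equation}\label{avg}
s^{-n/2}\,E\int_{|x-x_0|<\sqrt s}\big(U^+(t_0+s,x)-k(0+)\big)^+dx\le Ch(s)\longrightarrow0\qquad(s\downarrow0).
\end{equation}
Almost every $(t_0,x_0)\in Q$ is a Lebesgue point, with respect to parabolic cylinders, of the $L^1(\Omega)$-valued function $U^+$. The set $\{0<s<r^2,\ |x-x_0|<\sqrt s\}$ fills a fixed fraction of the cylinder of radius $r$ centred at $(t_0,x_0)$. At a Lebesgue point, \eqref{avg} therefore gives $U^+(t_0,x_0)\le k(0+)$ a.s. Using \eqref{k0} and taking the infimum over the sequences in \eqref{bj}, we obtain \eqref{pointwise}.

\emph{Step 5: removal of \eqref{bdd}.} For an integer $N\ge LM$, the field $(f_M-N)^+\le|f_0|$ lies in $\cL^2$. Put
\begin{align*}
\check f(\cdot,X,Y,Z)&=f(\cdot,u,\nabla u,v)-f(\cdot,u-X,\nabla u-Y,v-Z)+(f_M-N)^+,\\
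\check g(\cdot,X,Y,Z)&=g(\cdot,u,\nabla u,v)-g(\cdot,u-X,\nabla u-Y,v-Z).
\end{align*}
These functions satisfy $(\mathcal A_1)$. By the computation in \eqref{coerc}, the BSPDE with data $(\check f,\check g,(G-M-N)^+)$ is monotone and coercive in the triple $H^1_0\subset L^2\subset H^{-1}$. By \cite[Theorem 2.1]{QT2} it has a solution $(z_N,q_N)\in\cH_0\times\cL^2$, and
\[
\|z_N\|_{\cL^2}\le C\big(\|(G-M-N)^+\|_{L^2(\Omega\times\cO)}+\|(f_M-N)^+\|_{\cL^2}\big)\longrightarrow0\qquad(N\to\infty).
\]
Lemma \ref{L2}, applied to the $0$-subsolution $(-z_N,-q_N)$, shows that $z_N\ge0$. Thus $(u-z_N-M)^+$ is an $H^1$ function between $0$ and $U^+$, so it lies in $H^1_0$. It follows that $(u-z_N,v-q_N)$ is an $M$-subsolution, with the same $\mu$ and $\bar u$, for the data
\[
f-(f_M-N)^+,\qquad g,\qquad\min\{G,M+N\}.
\]
These data satisfy \eqref{bdd}, and they do not increase the right side of \eqref{pointwise}. So \eqref{pointwise} holds for $u-z_N$. Letting $N\to\infty$ along a subsequence completes the proof.
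\end{proof}

\begin{remark}\label{compare}
Let $p>n+2$. By H\"older's inequality, the $j$th term of $\Pi$ is at most
$C\min\{A_ps_j^{(p-n-2)/(2p)},\,B_2s_j^{-n/4}\}$. Summing over $j$ gives
\[
\Pi^*\le C(p)\min\Big\{A_p,\ A_p^{\frac{np}{np+2(p-n-2)}}B_2^{\frac{2(p-n-2)}{np+2(p-n-2)}}\Big\}.
\]
If $\xi\le\hat\xi$ as in \cite{FHQ}, then Theorem \ref{main}(3), applied to $\hat\xi$, gives $\esssup\xi^+\le\esssup_{\Omega\times\partial_pQ}\hat\xi^++C\,\Pi^*(\hat f^+,\hat g)$. We thus recover both parts of \cite[Theorem 4.1]{FHQ}, with constants that also depend on $\Lambda$. The term $B_2$ drops out of \eqref{old}, and the sum of the two boundary terms becomes their maximum.
\end{remark}

\begin{remark}\label{Lambda}
The constants in Theorem \ref{main} cannot be chosen independently of $\Lambda$. Take $\cO=\R^2$, $T=1$, $\sigma=0$, $f=G=0$, no obstacle, and
\[
a^{11}=a^{22}=1,\qquad a^{12}=-a^{21}=Ax_1x_2\,\chi(x/R),\qquad g=\big(0,\tanh(\sqrt A\,x_2)\big)\chi(x/R),
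\]
where $\chi\in C_c^\infty(\R^2;[0,1])$ equals one near $0$. Then $|g|\le1$, and $\Lambda$ is the only structural constant that depends on $A$ and $R$. By the Feynman--Kac formula, $u(0,0)\to\sqrt A\int_0^1E\sech^2(Z_t)\,dt$ as $R\to\infty$, where $Z_t$ is centred Gaussian with variance $1-e^{-2At}$. This limit is at least a fixed multiple of $\sqrt A$.
\end{remark}

\subsection{Optimal Integrability of the Data}

We consider two families of conditional norms $\|\cdot\|_\X$. To each norm we attach a profile $\varpi$.
\begin{itemize}
\item \emph{Orlicz norms.} For a convex increasing bijection $\Psi$ of $[0,\infty)$,
\[
\|\phi\|_\X=\inf\big\{c>0:[\Psi(|\phi|/c)]_{[0,T]}\le1\big\},\qquad\varpi(s)=s\,\Psi^{-1}(s^{-1-n/2}).
\]
\item \emph{Mixed norms.} For $1\le p,q\le\infty$,
\[
\|\phi\|_\X=\sup_\tau\esssup_\omega\Big(E_\tau\int_\tau^T\|\phi(s)\|_{L^p(\cO)}^q\,ds\Big)^{1/q},\qquad\varpi(s)=s^{1-\frac n{2p}-\frac1q}.
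\]
For $q=\infty$ the norm is $\esssup_{\omega,s}\|\phi(s)\|_{L^p(\cO)}$.
\end{itemize}
Both families contain $\|\cdot\|_{0,p}$. Let $\|\phi\|_{\X,\rm ul}=\sup_D\|\phi1_D\|_\X$, where $D$ ranges over the cubes of the unit lattice.

For the converse we take $\cO=\R^n$, $T=1$, $m=1$ and the linear equation
\begin{equation}\label{ex}
-du=\big[\Delta u+\nabla\cdot(\sigma v)+f+\nabla\cdot g\big]dt-v\,dW_t,\qquad u(1)=0,\qquad\sigma(t,x)=\tanh\Big(\frac{x_1}{\sqrt t}\Big)e_1 .
\end{equation}
It satisfies $(\mathcal A_1)$ and $(\mathcal A_2)$ with $\varrho=3/2$, $\lambda=1/2$ and small $\kappa,\beta$.

\begin{theorem}\label{sharp}
Let $\|\cdot\|_\X$ be one of the norms above, and put
\[
\mathcal I_1=\int_0^1\varpi(s)\frac{ds}s,\qquad\mathcal I_2=\int_0^1\varpi(s)^{1/2}\frac{ds}s .
\]
\begin{itemize}
\item[(1)] If $\mathcal I_1<\infty$, then $\Pi^*(\phi,0)\le C\|\phi\|_{\X,\rm ul}$. If $\mathcal I_2<\infty$, then $\Pi^*(0,\psi)\le C\big\||\psi|^2\big\|_{\X,\rm ul}^{1/2}$. Here $C$ also depends on $\X$. Hence these norms of $f_0^+$ and of $g_0$, respectively, may be used in Theorem \ref{main}(2) and (3).
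\item[(2)] If $\mathcal I_1=\infty$, there are bounded predictable fields $f^N$, supported in a fixed ball and with $\|f^N\|_\X\le1$, such that the solutions of \eqref{ex} with data $(f^N,0)$ satisfy $\esssup u^N\to\infty$. If $\mathcal I_2=\infty$, the same holds for data $(0,g^N)$ with $\big\||g^N|^2\big\|_\X\le1$.
\end{itemize}
\end{theorem}

\begin{proof}
We have $\varpi(s')\asymp\varpi(s)$ for $s/2\le s'\le s$; in the Orlicz case this follows from the concavity of $\Psi^{-1}$. So the two integrals may be compared with dyadic sums.

(1) Fix $(t_0,x_0)$ and use the notation $\Gamma,I_j,s_j$ of the preceding proof. It suffices to show that
\begin{equation}\label{slab}
[\Gamma\phi]_{I_j}\le C\varpi(s_j)\qquad\text{whenever }\|\phi\|_{\X,\rm ul}<1 .
\end{equation}
On $I_j$ we have $\Gamma\le\Gamma_j(x):=s_{j+1}^{-n/2}e^{-\eps|x-x_0|^2/s_j}$. Since $s_j\le T$,
\[
\sum_D\|\Gamma_j\|_{L^{p'}(D)}\le Cs_j^{-n/(2p)},\qquad\frac1p+\frac1{p'}=1 .
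\]
For a mixed norm, \eqref{slab} follows from H\"older's inequality, first on each cube and then in $(\omega,t)$. For an Orlicz norm, let $l=\Psi^{-1}(s_j^{-1-n/2})$. Convexity gives $|\phi|\le l+l\,\Psi(|\phi|)/\Psi(l)$. Therefore
\[
[\Gamma\phi]_{I_j}\le Cls_j+ls_j^{1+n/2}\sum_D\|\Gamma_j\|_{L^\infty(D)}\le Cls_j=C\varpi(s_j).
\]

(2) Fix $N\ge2$ and put $t_i=2^{i-N}$ for $i\ge0$. No constant below depends on $N$.

\emph{Step 1: duality.} On an auxiliary space with probability $\hat{\mathbb P}$, let $\hat X/\sqrt2$ and $B'$ be independent standard Brownian motions in $\R^n$ and $\R$. Starting from zero, define
\[
d\hat B=\tfrac12\sigma(t,\hat X)\cdot d\hat X+\big(1-\tfrac12|\sigma(t,\hat X)|^2\big)^{1/2}dB',\qquad d\hat W=d\hat B+(\nabla\cdot\sigma)(t,\hat X)\,dt .
\]
Then $\hat B$ is a Brownian motion and $d\langle\hat X,\hat B\rangle=\sigma\,dt$. Also $\nabla\cdot\sigma=t^{-1/2}\sech^2(x_1/\sqrt t)$. The law of $(\hat X,\hat W)$ is invariant under Brownian scaling.

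Let $\rho$ be the variational solution on $[t_0,1]$ of
\[
d\rho=\Delta\rho\,dt-\sigma\cdot\nabla\rho\,dW,
\]
where $\rho(t_0)$ is the density of $\hat X_{t_0}$. This is the Zakai equation for the signal $\hat X$ and the observation $\hat W$; see \cite{Par}. For a bounded functional $\Xi$ of the increments of a path on $[t_0,t]$, and a bounded $\varphi$ with compact support,
\begin{equation}\label{zakai}
E\big[\Xi(W)\langle\rho(t),\varphi\rangle\big]=\hat E\big[\Xi(\hat W)\varphi(\hat X_t)\big].
\end{equation}
To check this, take first $\Xi(W)=\exp(\int_{t_0}^t\ell\,dW-\frac12\int_{t_0}^t\ell^2ds)$ with a deterministic step function $\ell$. By It\^o's formula both sides equal $\langle q(t),\varphi\rangle$, where $\partial_tq=\Delta q-\ell\,\sigma\cdot\nabla q$ and $q(t_0)=\rho(t_0)$. Such $\Xi$ span a dense subspace of $L^2$ of Wiener measure. Both sides are continuous on that space, the right side by Girsanov's theorem.

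Now apply It\^o's formula to $\langle u,\rho\rangle$, where $u$ solves \eqref{ex} and $g$ is smooth in $x$. The covariation $-\langle v,\sigma\cdot\nabla\rho\rangle\,dt$ cancels the term coming from $\nabla\cdot(\sigma v)$. Since $\rho(t_0)$ is a probability density,
\begin{equation}\label{dual}
\esssup u\ge E\langle u(t_0),\rho(t_0)\rangle=E\int_{t_0}^1\langle f+\nabla\cdot g,\rho\rangle\,dt .
\end{equation}

\emph{Step 2: record times.} For $i\ge1$ let $\zeta_i=(W_{t_i}-W_{t_{i-1}})/\sqrt{t_{i-1}}$. A hat indicates the same object built from $\hat W$. The $\zeta_i$ are independent standard Gaussians. By scaling, $(\hat\zeta_i)$ is a stationary sequence, and
\[
\hat E\hat\zeta_i=2(\sqrt2-1)\,\hat E\sech^2(\hat X^1_1)=:2c_0>0,\qquad\hat E\hat\zeta_i^2\le4 .
\]
Put $S_0=0$, $S_i=\sum_{l=1}^i(\zeta_l-c_0)$ and
\[
D_i=\max_{0\le l\le i}S_l-\max_{0\le l<i}S_l=\Big(\min_{0\le l<i}(S_i-S_l)\Big)^+,\qquad A_i=\{D_i\ge c_0/2\}\in\mathcal F_{t_i}.
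\]
We claim that, with $c_1=c_0^2/48$,
\begin{equation}\label{records}
E_\tau\sum_{i\ge1:\ t_{i+1}>\tau}1_{A_i}\le2+c_0^{-2}\quad(\tau\ge0),\qquad\qquad\hat{\mathbb P}(\hat A_i)\ge3c_1\quad(i\ge1).
\end{equation}

For $\tau\in[t_l,t_{l+1})$, the sum in \eqref{records} is at most $2+\frac2{c_0}\sup_{i>l}(S_i-S_{l+1})$. This supremum is independent of $\mathcal F_\tau$. It exceeds $r$ with probability at most $e^{-2c_0r}$, because $e^{2c_0S_i}$ is a martingale. This proves the first claim for $\tau\ge t_0$, and conditioning gives it for $\tau<t_0$.

For the second claim, omit $l=0$ from the minimum that defines $\hat D_{i+1}$. Stationarity then shows that $\hat E\hat D_{i+1}\le\hat E\hat D_i$. On the other hand, $\sum_{l\le i}\hat E\hat D_l\ge\hat E\hat S_i=c_0i$ for all $i$. Hence $\hat E\hat D_i\ge c_0$ for all $i$. Since $\hat D_i\le|\hat\zeta_i|$, we get $c_0/2\le\hat E[\hat D_i1_{\hat A_i}]\le2\,\hat{\mathbb P}(\hat A_i)^{1/2}$, as claimed.

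\emph{Step 3: the data.} Choose $R$ with $\hat{\mathbb P}(|\hat X_1|>R)\le c_1$. Choose $V\in C_c^\infty(\R^n;\R^n)$ with $\nabla\cdot V\ge1_{\{|x|\le R\}}-c_1$. For instance, take $V=\varphi_1(x_1)\varphi_2(x_2,\dots,x_n)e_1$, where $\varphi_1'=1$ on $[-R,R]$, $\varphi_1'\ge-c_1$ everywhere, and $0\le\varphi_2\le1$ equals one on the ball of radius $R$. Let $V$ be supported in $\{|x|\le R'\}$, where $R'\ge R$. Define the bounded predictable field
\[
\phi^N(t,x)=\sum_{i=1}^{N-1}\frac{\varpi(t_i)}{t_i}\,1_{A_i}\,1_{(t_i,t_{i+1}]}(t)\,1_{\{|x|\le R'\sqrt t\}} .
\]
By the definition of $\varpi$,
\[
\int_{t_i}^{t_{i+1}}\!\!\int_{\R^n}\Psi(\phi^N)\,dx\,dt\le C1_{A_i},\qquad\text{respectively}\qquad\int_{t_i}^{t_{i+1}}\|\phi^N(t)\|_{L^p}^q\,dt\le C1_{A_i}.
\]
The first half of \eqref{records} therefore gives $\|\phi^N\|_\X\le C$. For $q=\infty$ this bound is immediate.

By the second half of \eqref{records}, for every $t>0$,
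\[
\hat{\mathbb P}\big(\hat A_i\cap\{|\hat X_t|\le R\sqrt t\}\big)\ge2c_1,\qquad\hat E\big[1_{\hat A_i}(\nabla\cdot V)(\hat X_t/\sqrt t)\big]\ge c_1 .
\]
For $f=\phi^N$ and $g=0$, \eqref{zakai} and \eqref{dual} now give
\[
\esssup u\ge2c_1\sum_{j=1}^{N-1}\varpi(2^{-j}).
\]
For $f=0$ and $g=(\phi^N)^{1/2}V(x/\sqrt t)$, the field $g$ is smooth in $x$, satisfies $|g|^2\le C\phi^N$, and
\[
\esssup u\ge c_1\sum_{i=1}^{N-1}\Big(\frac{\varpi(t_i)}{t_i}\Big)^{1/2}\int_{t_i}^{2t_i}\frac{dt}{\sqrt t}\ge\frac{c_1}2\sum_{j=1}^{N-1}\varpi(2^{-j})^{1/2}.
\]
These sums diverge when $\mathcal I_1=\infty$ and $\mathcal I_2=\infty$, respectively. Dividing the data by a fixed constant completes the proof.
\end{proof}

The first two rows of the table in the introduction follow at once. For the last two, take $\Psi(r)=r^{(n+2)/2}\log^\alpha(e+r)$ with $\alpha\ge0$. Then $\varpi(s)\asymp|\log s|^{-2\alpha/(n+2)}$ near zero. So $\mathcal I_1<\infty$ exactly when $\alpha>(n+2)/2$, and $\mathcal I_2<\infty$ exactly when $\alpha>n+2$.

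\begin{remark}
Keep this $\Psi$, and let $\phi$ be deterministic with $\int_Q\Psi(|\phi|)\le1$. Then the numbers $e_j=\int_{I_j}\int_\cO\Psi(|\phi|)$ have sum at most one. Splitting at $|\phi|=2^{j/2}$ and using H\"older's inequality gives
\[
[\Gamma\phi]_{I_j}\le C2^{-j/2}+C\big(e_j(1+j)^{-\alpha}\big)^{2/(n+2)}.
\]
By H\"older's inequality in $j$, Theorem \ref{main} covers deterministic $f_0$ for $\alpha>n/2$ and deterministic $g_0$ for $\alpha>n+1$. The extra logarithm is therefore caused by the randomness of the data. On a finite measure space, $L^p\log^\alpha L$ embeds in the Lorentz space $L^{p,1}$ when $\alpha>p-1$. Hence the classical endpoint conditions $f_0\in L^{(n+2)/2,1}$ and $g_0\in L^{n+2,1}$, taken with respect to the measures $\mathbb P(\cdot|\mathcal F_\tau)\otimes dt\otimes dx$, give no maximum principle for BSPDEs.
\end{remark}

\appendix

\section{An auxiliary lemma}

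\begin{lemma}\label{interp}
Let $\delta$ and $\Phi$ be as in \eqref{Phi}, and let $C_1,\nu>0$. There are $\eps_2\in(0,1]$ and $K\ge1$, depending only on $n,C_1,\nu$, with the following property. If $0<\eps\le\eps_2$, $0\le w\in H^1(\R^n)$ and $\int\jy^n\Phi(w)\,dy\le1$, then
\[
C_1\int\jy^n(1+\eps^2|y|^2)(1+w)^\delta\Phi(w)\,dy\le\int\jy^n\Big[\nu\Phi''(w)|\nabla w|^2+2\eps|y|^2\Phi(w)+Ke^{-2\eps|y|^2}\Phi'(w)\Big]dy .
\]
\end{lemma}

\begin{proof}
Put $\cE=\int\jy^n\Phi(w)\le1$ and $\mathcal D=\int\jy^n\Phi''(w)|\nabla w|^2$. We may assume that $\mathcal D<\infty$. Let
\[
\varphi=\jy^{n/2}\int_0^w\sqrt{\Phi''(r)}\,dr,\qquad\mathcal R=(C_1+1)\jy^n(1+\eps^2|y|^2)(1+w)^\delta\Phi(w).
\]
The Cauchy--Schwarz inequality gives $(\int_0^w\sqrt{\Phi''})^2\le w\Phi'\le C\Phi$. Hence $\int\varphi^2\le C$ and $\int|\nabla\varphi|^2\le C(\mathcal D+\cE)$. By the Gagliardo--Nirenberg inequality,
\[
\int\varphi^{2+4/n}\le C\int|\nabla\varphi|^2\,\Big(\int\varphi^2\Big)^{2/n}\le C(\mathcal D+\cE).
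\]
Where $w\ge1$ we have $\varphi\ge c\jy^{n/2}w^{(1-\delta)/2}$. As $(1-\delta)(n+2)=n+1$, this gives $\varphi^{2+4/n}\ge c\jy^{n+2}w^{1+1/n}$. On the same set $\mathcal R\le C\jy^{n+2}w^{1+\delta}$. Since $\delta<1/n$, there is $N=N(n,C_1,\nu)\ge1$ such that
\[
\int_{\{w>N\}}\mathcal R\le CN^{\delta-1/n}(\mathcal D+\cE)\le\nu\mathcal D+\cE .
\]

Let $C_3=(C_1+1)(1+N)^\delta$, $\eps_2=1/C_3$ and $K=C_3Ne^{2C_3}$. Where $w\le N$ we have $\mathcal R\le\jy^n(C_3+\eps|y|^2)\Phi$. If $\eps|y|^2\ge C_3$, then $C_3\Phi\le\eps|y|^2\Phi$. Otherwise $C_3\Phi\le C_3N\Phi'\le Ke^{-2\eps|y|^2}\Phi'$.

Thus $\int\mathcal R$ is at most the right side of the assertion plus $\cE$. It is also at least the left side plus $\cE$.
\end{proof}

\section{Stochastic regular measures and It\^o's formula}\label{appB}

Capacity means the parabolic capacity of \cite{P83}. A function on $[0,T)\times\cO$ is quasi-continuous if it is continuous after removal of open sets of arbitrarily small capacity. Stochastic regular measures are those of \cite[Section 3.2]{QW}; the definitions are also reproduced in \cite[Appendix B]{FHQ}. We use only the following known facts.
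\begin{itemize}
\item[(P1)] A stochastic regular measure is a nonnegative random Radon measure of the form $\mu=\partial_t\check u-\Delta\check u$, where $\check u\in\cH_0$ is a.s.\ quasi-continuous and $\check u(0)=0$ \cite[Section 3.2]{QW}.
\item[(P2)] Almost surely, $\mu$ does not charge sets of capacity zero. An inequality between quasi-continuous functions that holds a.e.\ on an open set holds there outside a set of capacity zero, and hence $\mu$-a.e.\ \cite{P80,P83}.
\item[(P3)] Let $z\in\cH_0$ satisfy $-dz=(F+\nabla\cdot H)\,dt+\mu-v^r\,dW^r$ in the sense of \eqref{weak}, with arbitrary $F,H,v\in\cL^2$. Then $z$ has a quasi-continuous version. If $\Upsilon\in C^2(\R)$, $\Upsilon(0)=\Upsilon'(0)=0$ and $\Upsilon''$ is bounded, then for this version \cite[Theorem 3.10]{QW}
\begin{align*}
\int_\cO\Upsilon(z(t))\,dx={}&\int_\cO\Upsilon(z(T))\,dx+\int_t^T\!\!\int_\cO\Big[\Upsilon'(z)F-\Upsilon''(z)\big(\nabla z\cdot H+\tfrac12|v|^2\big)\Big]dx\,ds\\
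&+\int_{[t,T)\times\cO}\Upsilon'(z)\,d\mu-\int_t^T\langle\Upsilon'(z),v^r\rangle\,dW^r_s .
\end{align*}
\end{itemize}

The next statement is a variant of \cite[Theorem A.5]{FHQ}. We include a proof because our data are only square integrable and $\partial\cO$ is arbitrary.

\begin{proposition}\label{ito}
If $(u,v)$ is an $M$-subsolution and $\Theta$ is admissible on $[t_1,T]$, then $J$ is integrable on $\Omega\times[t_1,T]\times\cO$ and \eqref{itoineq} holds.
\end{proposition}

\begin{proof}
Let $b$ be a smooth convex function that vanishes on $(-\infty,M]$ and has bounded $b'$ and $b''$. Let $\zeta(t,x)\ge0$ be $C^1$ and bounded together with its first derivatives.

\emph{Step 1: $\Theta=\chi(x)\zeta(t,x)b(r)$ with $0\le\chi\in C_c^\infty(\cO)$.} Consider case (a) of Definition \ref{sub}. Choose $\chi_0\in C_c^\infty(\cO)$ equal to one near the support of $\chi$, and put $z=\chi_0u-(1-\chi_0)\check u\in\cH_0$. By (P1), $z$ satisfies an equation as in (P3) with the measure $\chi_0\mu+(1-\chi_0)\mu=\mu$. Near the support of $\chi$ we have $z=u$, and the coefficients of this equation are $F,H,v$.

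Let $\varphi=\chi\zeta$ and $\Upsilon(r)=\int_0^rb$. Apply (P3) to $z+c\varphi$ and to $z$, subtract, divide by $c$, and let $c\to0$. Since $b'$ and $b''$ are bounded and $\int\chi\,d\mu<\infty$ a.s., dominated convergence applies to every term. We obtain
\begin{align*}
\int_\cO\varphi(t)b(u(t))\,dx={}&\int_\cO\varphi(T)b(G)\,dx+\int_t^T\!\!\int_\cO J\,dx\,ds\\
&+\int_{[t,T)\times\cO}\varphi\,b'(z)\,d\mu-\int_t^T\langle\varphi\,b'(u),v^r\rangle\,dW^r_s .
\end{align*}
By (P2), $z\le\bar u\le M$ $\mu$-a.e.\ on the support of $\varphi$, so the $\mu$-integral vanishes. In case (b) we argue in the same way with $-u$ and $b(-\,\cdot)$ in place of $u$ and $b$. The $\mu$-integral is then nonpositive. In both cases the stochastic integral is a martingale, and \eqref{itoineq} follows.

\emph{Step 2: $\Theta=\zeta(t,x)b(r)$.} We have $b(u)\le C|U^+|^2$ and $b'(u)\le CU^+$. Hence the inequality of Step 1 is preserved when $\chi$ converges boundedly a.e.\ and $\nabla\chi$ converges in $L^2$. It therefore holds for all $\chi\in H_0^1(\cO)$ with $0\le\chi\le1$. Put
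\[
\psi(x)=\Big(E\int_0^T|U^+(s,x)|^2ds\Big)^{1/2},\qquad\chi_i=\min\{i\psi,1\}.
\]
The function $\psi$ is the pointwise norm of an element of $H_0^1(\cO;L^2(\Omega\times[0,T]))$. So $\psi$ and $\chi_i$ belong to $H^1_0(\cO)$. The only term containing $\nabla\chi_i$ satisfies
\[
E\int_Q\zeta\,b'(u)|H||\nabla\chi_i|\le C\|H\|_{\cL^2}\,\|\psi\nabla\chi_i\|\le C\|H\|_{\cL^2}\Big(\int_{\{0<\psi<1/i\}}|\nabla\psi|^2dx\Big)^{1/2}\longrightarrow0 .
\]
Moreover $\chi_i\to1_{\{\psi>0\}}$, and all the other integrands vanish a.e.\ on $\{\psi=0\}$. Dominated convergence gives \eqref{itoineq} for $\zeta b$.

\emph{Step 3: general $\Theta$.} Let $b_i$ vanish on $(-\infty,0]$, with $b_i''$ a smooth probability density supported in $(0,1/i)$. Apply Step 2 to $\vartheta(t,x,l)\,b_i(r-l)$ and integrate over $l\ge M$. The function $\Theta_i=\int_M^\infty\vartheta(t,x,l)\,b_i(r-l)\,dl$ satisfies, at $r=u$ and uniformly in $i$,
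\[
|\Theta_i|+|\partial_t\Theta_i|\le C|U^+|^2,\qquad|\Theta_i'|+|\nabla_x\Theta_i'|\le CU^+,\qquad|\Theta_i''|\le C .
\]
These bounds remain true with absolute values inside the $l$-integral. So Fubini's theorem applies and gives \eqref{itoineq} for $\Theta_i$. The five quantities converge pointwise to those of $\Theta$, and dominated convergence finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} D.~G. Aronson, Non-negative solutions of linear parabolic equations, \emph{Ann. Scuola Norm. Sup. Pisa (3)} 22 (1968), 607--694.

\bibitem{AS} D.~G. Aronson and J. Serrin, Local behavior of solutions of quasilinear parabolic equations, \emph{Arch. Rational Mech. Anal.} 25 (1967), 81--122.

\bibitem{Ben} A. Bensoussan, Maximum principle and dynamic programming approaches of the optimal control of partially observed diffusions, \emph{Stochastics} 9 (1983), 169--222.

\bibitem{DMS} L. Denis, A. Matoussi and L. Stoica, $L^p$ estimates for the uniform norm of solutions of quasilinear SPDE's, \emph{Probab. Theory Related Fields} 133 (2005), 437--463.

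\bibitem{DMZ} L. Denis, A. Matoussi and J. Zhang, Maximum principle for quasilinear stochastic PDEs with obstacle, arXiv:1210.3445.

\bibitem{DM} F. Duzaar and G. Mingione, Gradient estimates via non-linear potentials, \emph{Amer. J. Math.} 133 (2011), 1093--1149.

\bibitem{EQW} R. Elliott, J. Qiu and W. Wei, Optimal liquidation in target zone models and Neumann problem of backward SPDEs with singular terminal condition, arXiv:1911.01634.

\bibitem{FHQ} G. Fu, U. Horst and J. Qiu, Maximum principle for quasi-linear reflected backward SPDEs, arXiv:1604.02425.

\bibitem{KM} T. Kilpel\"ainen and J. Mal\'y, The Wiener test and potential estimates for quasilinear elliptic equations, \emph{Acta Math.} 172 (1994), 137--161.

\bibitem{LTY} Y. Li, S. Tang and Y. Ye, Uniform spatial Schauder estimates for general backward stochastic partial differential equations with random coefficients, arXiv:2611.22285.

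\bibitem{LSS} V. Liskevich, I.~I. Skrypnik and Z. Sobol, Estimates of solutions for the parabolic $p$-Laplacian equation with measure via parabolic nonlinear potentials, arXiv:1205.1445.

\bibitem{Par} E. Pardoux, Stochastic partial differential equations and filtering of diffusion processes, \emph{Stochastics} 3 (1979), 127--167.

\bibitem{Peng} S. Peng, Stochastic Hamilton--Jacobi--Bellman equations, \emph{SIAM J. Control Optim.} 30 (1992), 284--304.

\bibitem{P80} M. Pierre, Repr\'esentant pr\'ecis d'un potentiel parabolique, in \emph{S\'eminaire de Th\'eorie du Potentiel}, Lecture Notes in Math. 814, Springer, 1980.

\bibitem{P83} M. Pierre, Parabolic capacity and Sobolev spaces, \emph{SIAM J. Math. Anal.} 14 (1983), 522--533.

\bibitem{QT} J. Qiu and S. Tang, Maximum principle for quasi-linear backward stochastic partial differential equations, \emph{J. Funct. Anal.} 262 (2012), 2436--2480.

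\bibitem{QT2} J. Qiu and S. Tang, On backward doubly stochastic differential evolutionary system, arXiv:1309.4152.

\bibitem{QW} J. Qiu and W. Wei, On the quasi-linear reflected backward stochastic partial differential equations, \emph{J. Funct. Anal.} 267 (2014), 3598--3656. Numbering as in arXiv:1307.3749.

\end{thebibliography}

\end{document}
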